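# The limit distribution of the maximum cut in graphon-based random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the maximum cut of a random graph with $n$ vertices sampled from an arbitrary graphon. Its leading term, of order $n^2$, is classical, and the remainder was recently shown to be of order at most $n^{3/2}$. We determine the term of order $n^{3/2}$, without any smoothness or uniqueness assumption. It is a supremum, over the optimal cuts of the graphon, of an asymptotically Gaussian process plus a deterministic spin glass energy. The expansion identifies all weak limit points for every graphon. For large classes of graphons it gives a limit distribution, which is in general not normal. We also construct a bootstrap test for the maximum cut and prove its consistency.

## 1 Introduction

Large dense networks are often studied through the subgraph induced by a random sample of vertices. The standard model for such a sample is the random graph generated by a graphon (see Lovász, 2012). A parameter of the network is estimated by the same parameter of the sample, and an assessment of the error requires a limit distribution. Limit distributions are available for subgraph counts (Hladký et al., 2021; Bhattacharya et al., 2023) and for the largest eigenvalue (Chatterjee and Huang, 2024).

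Much less is known for parameters defined by combinatorial optimization, whose prototype is the maximum cut. Its normalized value can be estimated consistently (Goldreich et al., 1998; Borgs et al., 2012; see also Janson et al., 2026). The work of Alon et al. (2003), Rudelson and Vershynin (2007) and Mathieu and Schudy (2008) led to an error bound of order $n^{-1/4}$. The optimal order $n^{-1/2}$ was obtained only recently, by Bender and Krauthgamer (2026) and by Bei and Wu (2026). These bounds do not describe the distribution of the error. Its exact form is known for Erdős–Rényi graphs and certain block models, where it is given by the ground state energy of a spin glass (Dembo et al., 2017; Sen, 2018, both for sparse graphs of large degree). For a general graphon the problem has, to our knowledge, remained open.

In this paper we determine the error of order $n^{-1/2}$ for every graphon. The guiding idea comes from the equivalence tests of Dette and Kokot (2020). They show that the fluctuations of an estimated maximum are governed by the *extremal set*, on which the population maximum is attained, and they run a bootstrap on an estimate of this set. Earlier forms of this principle are due to Shapiro (1991) and Cárcamo et al. (2020). These results need a central limit theorem for the whole criterion function, which fails for cuts. We show that the principle nevertheless holds, with a modified Gaussian process and an additional deterministic term.

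Section 2 introduces the model. Section 3 contains the expansion, the resulting limit theorems and an example, and states what remains open. The bootstrap test is developed in Section 4. All proofs are collected in the appendix.

## 2 The problem and the state of the art

Let $X_1,\dots,X_n$ be independent and uniform on $[0,1]$. Given these variables, let $A_{ij}=A_{ji}\in[-1,1]$, $i<j$, be independent, and put $A_{ii}=0$. The conditional law of $A_{ij}$ depends only on $(X_i,X_j)$ and has mean $W(X_i,X_j)$ and variance $\sigma^2(X_i,X_j)$. The kernels $W$ and $\sigma\ge0$ are symmetric and measurable, and nothing else is assumed.

The random graph generated by a graphon $W$ has $A_{ij}\in\{0,1\}$ and $\sigma^2=W(1-W)$. Sampling vertices with replacement from a fixed graph, weighted or not, corresponds to $\sigma=0$.

A cut is a vector $s\in\{-1,1\}^n$. We put
$$
\hat Q_n(s)=\frac1{n^2}\sum_{i,j}A_{ij}(1-s_is_j),\qquad \hat T_n=\max_s\hat Q_n(s),
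$$
so that the maximum cut has weight $n^2\hat T_n/4$. Let $\mathcal F$ be the set of measurable functions $f:[0,1]\to[-1,1]$, and write $Wf(x)=\int W(x,y)f(y)\,dy$. The population value is
$$
T=\iint W+q^*,\qquad q^*=\max_{f\in\mathcal F}q(f),\qquad q(f)=-\int f\,Wf .
$$
We equip $\mathcal F$ with the distance given by $\|g\|_*=\sup_x|\int_0^xg|$. It metrizes the weak topology of $L^2$ on $\mathcal F$, so $\mathcal F$ is compact. Since $W$ is a compact operator, $f\mapsto Wf\in L^2$ and $q$ are continuous. Hence the extremal set
$$
\mathcal E=\{f\in\mathcal F: q(f)=q^*\}
$$
is non-empty and compact. For $f\in\mathcal E$, differentiating $q(f+t(g-f))$ at $t=0$ for all $g\in\mathcal F$ gives
$$
f=-\operatorname{sign}(Wf)\quad\text{almost everywhere on }\{Wf\neq0\}. \tag{2.1}
$$
On $\{Wf=0\}$ an optimal cut may take fractional values.

The results quoted in the introduction correspond to $\hat T_n=T+O_{\mathbb P}(n^{-1/2})$. We are interested in the distribution of $\sqrt n(\hat T_n-T)$.

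**Remark 2.1.** Write $\mathbb G_ng=n^{-1/2}\sum_i(g(X_i)-\int g)$. For a fixed $f$, the linear part of the criterion is $2\mathbb G_n(W1-fWf)$. The class $\{fWf:f\in\mathcal F\}$ does not in general satisfy even a uniform law of large numbers, because $f$ can be changed freely at the sample points. Thus the delta method for suprema does not apply. On the extremal set, however, (2.1) gives $-fWf=|Wf|$, and these functions form a Donsker class.

## 3 The limit distribution of the maximum cut

Two sources of randomness contribute at the order $n^{-1/2}$. The sampling of vertices is described by
$$
Z_n(f)=2\,\mathbb G_n\psi_f,\qquad \psi_f=W1+|Wf| .
$$
This process converges weakly in $C(\mathcal F)$ to a centred Gaussian process $Z$ with covariance $4\operatorname{Cov}(\psi_f(X_1),\psi_g(X_1))$; see Lemma A.1.

The sampling of edges is described by a spin glass. Let $\sigma_{n,ij}^2$ be the average of $\sigma^2$ over the cell $(i,j)$ of the regular $n\times n$ grid. With independent standard normal variables $\omega_{ij}$ define
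$$
H_n(s)=\frac2{n^{3/2}}\sum_{i<j}\sigma_{n,ij}\,\omega_{ij}s_is_j .
$$
We identify $s$ with the step function $x\mapsto s_{\lceil nx\rceil}$ and set
$$
S_n(f,\rho)=\{s\in\{-1,1\}^n:\|s-f\|_*\le\rho\},\qquad
\gamma_n(f)=\mathbb E\max_{s\in S_n(f,n^{-1/3})}H_n(s).
$$
A greedy choice of signs shows that $S_n(f,1/n)$ is non-empty. The number $\gamma_n(f)\in[0,3]$ is the expected ground state energy of an inhomogeneous Sherrington–Kirkpatrick model with magnetization profile $f$.

**Theorem 3.1.** *For all kernels $W$ and $\sigma$,*
$$
\sqrt n(\hat T_n-T)=\sup_{f\in\mathcal E}\{Z_n(f)+\gamma_n(f)\}+o_{\mathbb P}(1).
$$

The following result describes the resulting limits.

**Theorem 3.2.**

*(a) Every subsequence has a further subsequence along which*
$$
\sqrt n(\hat T_n-T)\xrightarrow{\ \mathcal D\ }\sup_{f\in\mathcal E}\{Z(f)+\gamma(f)\}, \tag{3.1}
$$
*where $\gamma(f)$ is the upper limit of $\gamma_n(f)$ along the latter subsequence. If $\gamma_n(f)$ converges for every $f\in\mathcal E$, then (3.1) holds for the whole sequence.*

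*(b) If $\sigma(x,y)(1-|f(x)|)=0$ almost everywhere, then $\gamma_n(f)\to0$. In particular, if $\sigma=0$, or if all $f\in\mathcal E$ take only the values $\pm1$, then*
$$
\sqrt n(\hat T_n-T)\xrightarrow{\ \mathcal D\ }Z_{\mathcal E}=\max_{f\in\mathcal E}Z(f).
$$

*(c) If the kernel $\sigma^2$ is positive semidefinite, then $\gamma_n(f)$ converges for every $f\in\mathcal F$. Hence (3.1) holds for the whole sequence, whatever $W$ is.*

*(d) If $\psi_f=\psi$ almost everywhere for all $f\in\mathcal E$, for example if the optimal cut is unique up to sign, then for every $\sigma$*
$$
\sqrt n(\hat T_n-\mathbb E\hat T_n)\xrightarrow{\ \mathcal D\ }\mathcal N\big(0,4\operatorname{Var}\psi(X_1)\big).
$$

**Remark 3.1.**

(a) Let $W$ be positive semidefinite. Then $\mathcal E=\{f:Wf=0\}$ and $\psi_f=W1$ on $\mathcal E$. The law of $H_n$ is invariant under $\omega_{ij}\mapsto\pm_i\pm_j\omega_{ij}$. Therefore an unconstrained maximizer, with ties broken at random, is uniform on the cube and lies in $S_n(0,n^{-1/3})$ with probability tending to one. Theorem 3.1 becomes
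$$
\sqrt n(\hat T_n-T)=2\,\mathbb G_n(W1)+\mathbb E\max_sH_n(s)+o_{\mathbb P}(1).
$$
For the Erdős–Rényi graph with edge probability $p$, the right-hand side tends to $2P_*\sqrt{p(1-p)}$, where $P_*\approx0.763$ is the Parisi constant. This is the dense counterpart of the formula of Dembo et al. (2017).

(b) We do not prove that the deterministic sequence $\gamma_n(f)$ converges for all $\sigma$ and $f$. This is a question about non-convex spin glasses with prescribed magnetization; see Chen et al. (2025) for the unconstrained models. It is the only obstacle to replacing the subsequence in (3.1) by the whole sequence. Theorem 3.1 and Theorem 3.2(d) do not depend on it.

**Example 3.1.** Divide $[0,1]$ into thirds $I_1,I_2,I_3$. Consider the random graph with $W=p\in(0,1]$ between different thirds and $W=0$ within each third. If $u_k$ is the mean of $f$ on $I_k$, then
$$
q(f)=\frac p9\Big\{2-\prod_k(1+u_k)-\prod_k(1-u_k)\Big\}.
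$$
So $T=8p/9$, and $\mathcal E$ consists of the functions that equal $1$ on one third, equal $-1$ on another, and are arbitrary on the last.

Let $f=1$ on $I_1$ and $f=-1$ on $I_2$. With $N_k=\mathbb G_n1_{I_k}$ and $b=p(N_2-N_1)$ we have $Z_n(f)=\frac23(-pN_3+bu_3)$. By Lemma A.4(b), the spins in the first two thirds may be fixed at the values of $f$. Up to negligible terms, $H_n(s)$ is then $\frac23v$ times the average of $s_i\zeta_i$ over the last third. Here $v^2=2p(1-p)/3$ and the $\zeta_i$ are independent standard normal variables. Consequently
$$
Z_n(f)+\gamma_n(f)\le\tfrac23\big(-pN_3+\mathbb E_\zeta|b+v\zeta|\big)+o_{\mathbb P}(1).
$$
The choice $s_i=\operatorname{sign}(b+v\zeta_i)$ gives equality for the constant profile $f=\mathbb E_\zeta\operatorname{sign}(b+v\zeta)$ on $I_3$. Therefore
$$
\sqrt n(\hat T_n-T)\xrightarrow{\ \mathcal D\ }\frac23\max_{\{k,l,m\}=\{1,2,3\}}\Big\{-pG_m+\mathbb E_\zeta\big|p(G_k-G_l)+v\zeta\big|\Big\},
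$$
where $(G_1,G_2,G_3)$ is centred normal with covariances $\delta_{kl}/3-1/9$. For $p<1$ the two sources of randomness interact nonlinearly. For $p=1$ the limit is $\frac43\max_kG_k$, in agreement with a direct computation for the complete tripartite graph.

## 4 A bootstrap test based on the estimated extremal set

For a given threshold $\Delta$, consider the hypotheses
$$
H_0:T\ge\Delta\qquad\text{versus}\qquad H_1:T<\Delta .
$$
Rejection certifies that the population has no large cut. Following Dette and Kokot (2020), we estimate the extremal set by the near-maximizers
$$
\hat{\mathcal E}_n=\{s:\hat Q_n(s)\ge\hat T_n-n^{-1/2}\log n\}.
$$
To keep the edge noise out of the bootstrap, we use spectral thresholding as in Chatterjee (2015). Let $\hat A$ be obtained from $A$ by keeping only the eigenvalues of modulus larger than $n^{3/4}$. With independent standard normal multipliers $\zeta_i$ and their mean $\bar\zeta$, define
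$$
T_n^*=\max_{s\in\hat{\mathcal E}_n}\frac2{\sqrt n}\sum_{i=1}^n(\zeta_i-\bar\zeta)\,\frac{(\hat A1)_i+|(\hat As)_i|}{n}.
$$
Let $z^*_{n,\alpha}$ be the $\alpha$-quantile of $T_n^*$ given $A$. We reject $H_0$ if
$$
\sqrt n(\hat T_n-\Delta)<z_{n,\alpha}^*. \tag{4.1}
$$

**Theorem 4.1.** *For all $W$ and $\sigma$, the conditional law of $T_n^*$ converges weakly in probability to the law of $Z_{\mathcal E}$. Suppose that the distribution function of $Z_{\mathcal E}$ is continuous and strictly increasing at its $\alpha$-quantile.*

*(a) If $T=\Delta$, the probability of (4.1) has upper limit at most $\alpha$. It converges to $\alpha$ if $\gamma_n(f)\to0$ for all $f\in\mathcal E$. If $T>\Delta$, it converges to $0$.*

*(b) If $T<\Delta$, the probability of (4.1) converges to $1$.*

**Remark 4.1.** The spin glass term need not be estimated, because it is non-negative and can only make the test conservative. The statements concern fixed kernels, and uniformity in $W$ is not claimed. Like $\hat T_n$ itself, the test requires combinatorial optimization.

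## References

Alon, N., Fernandez de la Vega, W., Kannan, R. and Karpinski, M. (2003). Random sampling and approximation of MAX-CSPs. *J. Comput. System Sci.* 67, 212–243.

Bei, X. and Wu, W. (2026). The optimizer's windfall: bounding hindsight gain under random restrictions. arXiv:2611.03468.

Bender, I. and Krauthgamer, R. (2026). Optimal sample complexity for Max-Cut. arXiv:2611.03205.

Bhattacharya, B. B., Chatterjee, A. and Janson, S. (2023). Fluctuations of subgraph counts in graphon based random graphs. *Combin. Probab. Comput.* 32, 428–464.

Borgs, C., Chayes, J., Lovász, L., Sós, V. and Vesztergombi, K. (2012). Convergent sequences of dense graphs II. *Ann. of Math.* 176, 151–219.

Cárcamo, J., Cuevas, A. and Rodríguez, L.-A. (2020). Directional differentiability for supremum-type functionals: statistical applications. *Bernoulli* 26, 2143–2175.

Carmona, P. and Hu, Y. (2006). Universality in Sherrington–Kirkpatrick's spin glass model. *Ann. Inst. H. Poincaré Probab. Statist.* 42, 215–222.

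Chatterjee, A. and Huang, J. (2024). Fluctuation of the largest eigenvalue of a kernel matrix with application in graphon-based random graphs. Preprint.

Chatterjee, S. (2015). Matrix estimation by universal singular value thresholding. *Ann. Statist.* 43, 177–214.

Chen, H.-B., Issa, V. and Mourrat, J.-C. (2025). Free energy of non-convex multi-species spin glasses with centered Ising spins. Preprint.

Dembo, A., Montanari, A. and Sen, S. (2017). Extremal cuts of sparse random graphs. *Ann. Probab.* 45, 1190–1217.

Dette, H. and Kokot, K. (2020). Efficient tests for bio-equivalence in functional data. arXiv:2004.12364.

Goldreich, O., Goldwasser, S. and Ron, D. (1998). Property testing and its connection to learning and approximation. *J. ACM* 45, 653–750.

Guerra, F. and Toninelli, F. L. (2002). The thermodynamic limit in mean field spin glass models. *Comm. Math. Phys.* 230, 71–79.

Hladký, J., Pelekis, C. and Šileikis, M. (2021). A limit theorem for small cliques in inhomogeneous random graphs. *J. Graph Theory* 97, 578–599.

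Janson, S., Lo, T. Y. Y., McDiarmid, C., Skeja, A. and Skerman, F. (2026). Graphon colourings and limits of graph partitions. arXiv:2610.38599.

Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces*. Springer.

Lovász, L. (2012). *Large Networks and Graph Limits*. American Mathematical Society.

Mathieu, C. and Schudy, W. (2008). Yet another algorithm for dense max cut: go greedy. *Proc. SODA 2008*.

Maurer, A. (2016). A vector-contraction inequality for Rademacher complexities. *Proc. ALT 2016*.

Rudelson, M. and Vershynin, R. (2007). Sampling from large matrices: an approach through geometric functional analysis. *J. ACM* 54, Article 21.

Sen, S. (2018). Optimization on sparse random hypergraphs and spin glasses. *Random Structures Algorithms* 53, 504–536.

Shapiro, A. (1991). Asymptotic analysis of stochastic programs. *Ann. Oper. Res.* 30, 169–186.

van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer.

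## A Appendix: proofs

### A.1 Notation and basic facts

We write $\|\cdot\|$ for $L^2$-norms, $P$ for Lebesgue measure on $[0,1]$, and $Pg=\int g$. For a signed measure $\nu$, let $|\nu|$ be its total variation norm and $W\nu(x)=\int W(x,y)\nu(dy)$. Put
$$
\nu_s=\frac1n\sum_is_i\delta_{X_i},\qquad q_n(s)=-\iint W\,d\nu_s\,d\nu_s,
$$
$$
R_n(s)=-\frac2{n^{3/2}}\sum_{i<j}\big(A_{ij}-W(X_i,X_j)\big)s_is_j,\qquad J_n(s)=\sqrt n\,(q_n(s)-q^*)+R_n(s).
$$
The Hoeffding decomposition of $\sum_{i,j}A_{ij}$ shows that, uniformly in $s$,
$$
\sqrt n(\hat Q_n(s)-T)=2\,\mathbb G_n(W1)+J_n(s)+o_{\mathbb P}(1). \tag{A.1}
$$
By continuity, suprema over $\mathcal F$ may be restricted to countable sets, so they are measurable.

We use the Sudakov–Fernique inequality, Sudakov's minoration and Gaussian concentration (Ledoux and Talagrand, 1991, Chapter 3). The last of these gives the following bound. If $V_1,\dots,V_N$ are suprema of centred Gaussian processes with variances at most $v^2$, then
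$$
\mathbb E\max_jV_j\le\max_j\mathbb EV_j+v\sqrt{2\log N}. \tag{A.2}
$$

Let $Y$ be a centred Gaussian element of $L^2$ with $\mathbb E\langle Y,g\rangle^2=\|Wg\|^2$, and define
$$
\Lambda_\delta(y)=\sup\{|\langle g,y\rangle|:\|g\|\le2,\ \|Wg\|\le3\delta\}.
$$
Let $N(\delta)$ be the smallest size of a $\delta$-net of $W\mathcal F\subset L^2$ with centres in $W\mathcal F$.

**Lemma A.1.**

*(a) Let $X_{(i)}$ be the order statistics and let $K$ be bounded and measurable on $[0,1]^2$. Then $K(X_{(\lceil nx\rceil)},X_{(\lceil ny\rceil)})$ and $K(x,X_{(\lceil ny\rceil)})$ converge to $K$ in $L^2$ in probability.*

*(b) The class $\{|Wf|:f\in\mathcal F\}$ is Donsker. In particular, $\mathbb G_n|Wf|$ is asymptotically equicontinuous with respect to $\|Wf-Wg\|$.*

*(c) $\mathbb E\Lambda_\delta(Y)+\delta\sqrt{\log 2N(\delta)}\to0$ as $\delta\to0$.*

**Proof.** (a) For continuous $K$ this follows from the Glivenko–Cantelli theorem. The expected squared norm of either sampled kernel is at most $\|K\|^2+\|K\|_\infty^2/n$. So the general case follows by approximation.

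(b) We have $\mathbb G_n(Wf)=\langle n^{-1/2}\sum_i(W(X_i,\cdot)-W1),f\rangle$. By the central limit theorem in $L^2$, the class $W\mathcal F$ is Donsker. A Lipschitz transformation of a uniformly bounded Donsker class is Donsker (van der Vaart and Wellner, 1996, Theorem 2.10.6).

(c) Let $\lambda_k$ and $\varphi_k$ be the eigenvalues and eigenfunctions of $W$, and let $t_r^2=\sum_{k>r}\lambda_k^2$, which tends to zero. Write $Y=\sum_k\lambda_k\zeta_k\varphi_k$ and split the sum at $r$. This gives $\mathbb E\Lambda_\delta(Y)\le3\delta\sqrt r+2t_r$.

Cover the first $r$ coordinates of $W\mathcal F$ by a grid, and apply Sudakov's minoration to the remaining ones. This gives $\log N(\delta)\le r\log(C/\delta)+Ct_r^2/\delta^2$. Now let $\delta\to0$ and then $r\to\infty$. $\square$

### A.2 Linearization of the vertex noise

We replace the sampled vertices by population mass, one at a time. Symmetrization and contraction were used for sampled cut norms by Rudelson and Vershynin (2007), and the next lemma is a variant of the one-step inequality of Maurer (2016). We claim no novelty for the order $n^{-1/2}$ that such arguments give. The point here is a localization, which reduces their loss to $o(n^{-1/2})$.

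**Lemma A.2.** *Let $\Theta$ be countable and $j:\Theta\to\{0,\dots,N\}$. Let the numbers $r_\theta$ and the measurable functions $u_\theta,e_\theta$ be uniformly bounded. Suppose that $|u_\theta|\le|e_\theta|$, and that $|u_\theta-u_{\theta'}|\le|e_\theta-e_{\theta'}|$ whenever $j(\theta)=j(\theta')$. If $X$ is uniform and $\varepsilon_0,\dots,\varepsilon_N$ are random signs, all independent, then*
$$
\mathbb E\sup_\theta\{r_\theta+u_\theta(X)-Pu_\theta\}\le\mathbb E\sup_\theta\{r_\theta+4\varepsilon_{j(\theta)}e_\theta(X)\}.
$$

**Proof.** By symmetrization and convexity, the left-hand side is at most $\mathbb E\sup_\theta\{r_\theta+2\varepsilon_0u_\theta(X)\}$. Given $X=x$, this expectation equals
$$
\sup_{\theta,\theta'}\big\{\tfrac12(r_\theta+r_{\theta'})+|u_\theta(x)-u_{\theta'}(x)|\big\}.
$$
The process $v_\theta=4\varepsilon_{j(\theta)}e_\theta(x)$ is symmetric. Hence, for every pair $\theta,\theta'$,
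$$
\mathbb E\sup(r+v)=\tfrac12\mathbb E\{\sup(r+v)+\sup(r-v)\}\ge\tfrac12(r_\theta+r_{\theta'})+\tfrac12\mathbb E|v_\theta-v_{\theta'}|.
$$
The last term equals $2|e_\theta(x)-e_{\theta'}(x)|$ if $j(\theta)=j(\theta')$, and $2\max(|e_\theta(x)|,|e_{\theta'}(x)|)$ otherwise. In both cases it is at least $|u_\theta(x)-u_{\theta'}(x)|$. $\square$

**Proposition A.3.** *For every $\eta>0$,*
$$
\lim_{\delta\to0}\limsup_{n\to\infty}\mathbb P\Big(\sup\big\{\sqrt n(q_n(s)-q^*)-2\mathbb G_n|Wf|\big\}>\eta\Big)=0,
$$
*where the supremum is taken over all $s$ and $f\in\mathcal F$ with $\|W\nu_s-Wf\|\le\delta$.*

**Proof.** *Step 1: localization.* Fix $\delta\le1$ and a $\delta$-net $h_j=Wf_j$, $j=1,\dots,N=N(\delta)$, of $W\mathcal F$. Define
$$
\Phi_j(\nu)=-\iint W\,d\nu\,d\nu-q^*-\big(\|W\nu-h_j\|-2\delta\big)_+^2 ,
$$
and put $\Phi_0=0$ and $h_0=0$. The penalty vanishes at $\nu_s$ if $\|W\nu_s-Wf\|\le\delta$ and $\|Wf-h_j\|\le\delta$. By Lemma A.1(b) and Markov's inequality, it suffices to show that $\lim_{\delta\to0}\limsup_n\sqrt n\,E_0=0$, where
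$$
E_0=\mathbb E\max_{0\le j\le N}\max_s\big\{\Phi_j(\nu_s)-2n^{-1/2}\mathbb G_n|h_j|\big\}.
$$
The index $j=0$ makes the maximum non-negative.

The penalty is the squared distance of $W\nu$ from a ball in $L^2$, so its gradient is $2$-Lipschitz. Moreover $\|W\mu\|\le|\mu|$. Hence there are bounded functions $D_{j,\nu}$ with
$$
\Big|\Phi_j(\nu+\mu)-\Phi_j(\nu)-\int D_{j,\nu}\,d\mu\Big|\le2|\mu|^2 . \tag{A.3}
$$

*Step 2: replacement.* Let $\varepsilon_{ij}$ be independent random signs and let $\xi_{j,k}=\frac4n\sum_{i\le k}\varepsilon_{ij}\delta_{X_i}$. For $0\le k\le n$ define
$$
E_k=\mathbb E\sup_{j,f,s}\Big\{\Phi_j\Big(\frac1n\sum_{i>k}s_i\delta_{X_i}+\frac kn fP+\xi_{j,k}\Big)+2\int h_j\,d\xi_{j,k}-\frac2n\sum_{i>k}\big(|h_j(X_i)|-P|h_j|\big)\Big\},
$$
where $f$ ranges over $\mathcal F$. For $k=0$ this agrees with Step 1. We claim that
$$
E_{k-1}\le E_k+52/n^2 . \tag{A.4}
$$
For $\theta=(j,f,s_{k+1},\dots,s_n)$ put
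$$
\nu_\theta=\frac1n\sum_{i>k}s_i\delta_{X_i}+\frac{k-1}nfP+\xi_{j,k-1},\qquad D_\theta=D_{j,\nu_\theta},
$$
$$
r_\theta=\Phi_j(\nu_\theta)+\frac1nP|D_\theta|+2\int h_j\,d\xi_{j,k-1}-\frac2n\sum_{i>k}\big(|h_j(X_i)|-P|h_j|\big).
$$
These objects do not depend on $X_k$ or on the signs $\varepsilon_{kj}$. The functions
$$
u_\theta=\frac{|D_\theta|-2|h_j|}n,\qquad e_\theta=\frac{D_\theta+2h_j}n
$$
satisfy the assumptions of Lemma A.2. Use (A.3), maximize over $s_k$, and apply the lemma conditionally on the other variables. This gives
$$
E_{k-1}\le\mathbb E\sup_\theta\{r_\theta+u_\theta(X_k)-Pu_\theta\}+\frac2{n^2}\le\mathbb E\sup_\theta\{r_\theta+4\varepsilon_{kj}e_\theta(X_k)\}+\frac2{n^2}.
$$
Now take $\mu=n^{-1}(\operatorname{sign}(D_\theta)P+4\varepsilon_{kj}\delta_{X_k})$, so that $|\mu|\le5/n$. By (A.3),
$$
\Phi_j(\nu_\theta)+\frac1nP|D_\theta|+\frac4n\varepsilon_{kj}D_\theta(X_k)\le\Phi_j(\nu_\theta+\mu)+\frac{50}{n^2}.
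$$
The function $((k-1)f+\operatorname{sign}D_\theta)/k$ belongs to $\mathcal F$. The remaining term $8\varepsilon_{kj}h_j(X_k)/n$ turns $2\int h_j\,d\xi_{j,k-1}$ into $2\int h_j\,d\xi_{j,k}$. This proves (A.4), and hence $E_0\le E_n+52/n$.

*Step 3: the population problem.* Write $\xi_j=\xi_{j,n}$. For $j\ge1$, the expression in the definition of $E_n$ equals
$$
q(f)-q^*-2\langle f-f_j,W\xi_j\rangle-\iint W\,d\xi_j\,d\xi_j-\big(\|W(f-f_j)+W\xi_j\|-2\delta\big)_+^2 .
$$
Here $q(f)\le q^*$, and second moment calculations give $\mathbb E|\iint W\,d\xi_j\,d\xi_j|=O(1/n)$ and $\mathbb E\|W\xi_j\|^2\le16/n$.

If $\|W(f-f_j)\|\le3\delta$, the linear term is at most $2\Lambda_\delta(W\xi_j)$. Otherwise the linear term and the penalty together are at most
$$
4\|W\xi_j\|-(\delta-\|W\xi_j\|)_+^2\le64\,\delta^{-2}\|W\xi_j\|^2,
$$
because the left-hand side is non-positive when $\|W\xi_j\|\le\delta^2/16$. For fixed $\delta$ we obtain
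$$
E_n\le2\,\mathbb E\max_{1\le j\le N}\Lambda_\delta(W\xi_j)+O(1/n).
$$
The elements $\sqrt n\,W\xi_j$ have bounded second moments and converge jointly in distribution in $L^2$ to independent copies of $4Y$. The seminorm $\Lambda_\delta$ is continuous. So (A.2) gives
$$
\limsup_n\sqrt n\,E_0\le8\big\{\mathbb E\Lambda_\delta(Y)+3\delta\sqrt{2\log N(\delta)}\big\},
$$
which tends to zero by Lemma A.1(c). $\square$

### A.3 The edge noise

From now on the vertices are numbered so that $X_1<\dots<X_n$. This does not change $\hat T_n$ or the statement of Proposition A.3. Lemma A.1(a) yields
$$
\max_s|q_n(s)-q(s)|+\max_s\|W\nu_s-Ws\|=o_{\mathbb P}(1). \tag{A.5}
$$
For a symmetric array $\tau$, let $H^\tau$ be defined like $H_n$ with $\tau_{ij}$ in place of $\sigma_{n,ij}$, and put $\|\tau\|^2=n^{-2}\sum_{i\ne j}\tau_{ij}^2$. Let $d(s,s')$ be the proportion of coordinates in which $s$ and $s'$ differ. For a non-empty set $S$ of cuts, write $\Gamma_n(S)=\mathbb E_\omega\max_{s\in S}H_n(s)$.

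**Lemma A.4.**

*(a) $\mathbb E\max_s|H^\tau(s)|\le3\|\tau\|$.*

*(b) If all $|\tau_{ij}|\le1$, then $\mathbb E\max_{d(s,s')\le\rho}|H^\tau(s)-H^\tau(s')|\le9\sqrt\rho$.*

*(c) If the non-empty sets $\mathcal S_n$ depend only on $X=(X_1,\dots,X_n)$, then $\max_{\mathcal S_n}R_n=\Gamma_n(\mathcal S_n)+o_{\mathbb P}(1)$. Moreover, $\max_s|R_n(s)|=O_{\mathbb P}(1)$.*

**Proof.** The variances in (a) equal $2\|\tau\|^2/n$, and those in (b) are at most $16\rho/n$. Apply (A.2) to at most $2\cdot2^n$ and $2\cdot4^n$ variables, respectively.

Part (c) is the usual universality argument (Carmona and Hu, 2006). Condition on $X$. By the Efron–Stein inequality, the maximum has variance $O(1/n)$. Replace it by $\beta^{-1}\log\sum_{s\in\mathcal S_n}e^{\beta R_n(s)}$, at a cost of at most $n(\log2)/\beta$. The third derivative of this function with respect to each $A_{ij}$ is $O(\beta^2n^{-9/2})$. So replacing the centred weights one by one by normal variables with the same variances changes its expectation by $O(\beta^2n^{-5/2})$. For $\beta=n^{7/6}$ both errors are $O(n^{-1/6})$.

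Finally, part (a) and Lemma A.1(a) allow us to replace $\sigma(X_i,X_j)$ by $\sigma_{n,ij}$. The last assertion follows by applying the result to $\pm R_n$ on the whole cube. $\square$

For $f\in\mathcal F$, let $t^f$ be the random cut whose entries are independent given $X$, with means $f(X_i)$.

**Lemma A.5.** *We have $\|t^f-f\|_*=O_{\mathbb P}(n^{-1/2})$. If $f\in\mathcal E$, then*
$$
\sqrt n\,(q_n(t^f)-q^*)=2\,\mathbb G_n|Wf|+o_{\mathbb P}(1).
$$

**Proof.** Before sorting, the pairs $(X_i,t_i^f)$ are independent and identically distributed. Hence $\sup_x|n^{-1}\sum_it_i^f1\{X_i\le x\}-\int_0^xf|$ is $O_{\mathbb P}(n^{-1/2})$. After sorting, so is $\max_i|X_i-i/n|$. This proves the first claim.

The quantity $q_n(t^f)$ is a $V$-statistic whose bounded kernel has mean $q(f)=q^*$. Its first projection is $-t_i^f\,Wf(X_i)$, which equals $|Wf|(X_i)$ almost surely by (2.1). The Hoeffding decomposition gives the second claim. $\square$

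The next lemma shows that the two optimization problems do not compete. Any set that contains the typical realizations of $t^f$ carries the spin glass energy of a whole neighbourhood of $f$.

**Lemma A.6.** *For every $f\in\mathcal F$ and $\eta>0$ there is $\rho>0$ with the following property. If the non-empty sets $\mathcal S_n$ depend only on $X$ and $\mathbb P(t^f\in\mathcal S_n)\to1$, then*
$$
\Gamma_n(S_n(f,\rho))\le\Gamma_n(\mathcal S_n)+\eta+o_{\mathbb P}(1).
$$

**Proof.** Let $a=\eta/19$. Divide $[0,1]$ into $m$ equal intervals $I_k$. Let $\bar f_k$ be the average of $f$ on $I_k$, and let $\bar\sigma_{kl}^2$ be the average of $\sigma^2$ on $I_k\times I_l$. Choose $m$ so large that the corresponding step functions satisfy $\int|f-\bar f|<a^2$ and $\|\sigma-\bar\sigma\|<a$.

Put $L_k=\{i:\lceil mi/n\rceil=k\}$, and $\tau_{ij}=\bar\sigma_{kl}$ for $i\in L_k$, $j\in L_l$. By Lemma A.4(a), exchanging $H_n$ and $H^\tau$ changes any expected maximum by at most $3a+o(1)$. Define
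$$
U_n=\Big\{s:\sum_{k=1}^m\Big|\frac1n\sum_{i\in L_k}s_i-\int_{I_k}f\Big|\le a^2\Big\},\qquad c_n=\mathbb E\max_{s\in U_n}H^\tau(s).
$$
For $\rho=a^2/(4m)$ and large $n$ we have $S_n(f,\rho)\subset U_n$.

Let $s^*$ maximize $H^\tau$ on $U_n$, with ties broken uniformly at random. The set $U_n$ and the law of $H^\tau$ are invariant under permutations within the blocks $L_k$. Therefore $s^*$ is uniformly distributed given its block sums.

We couple $s^*$ with $t^f$ as follows. Independently of $X$, draw the block sums of $s^*$ from their law, and draw independent uniform variables $V_i$. In each block, put $s_i^*=1$ at the required number of indices with the smallest $V_i$. Put
$$
t_i'=1\iff V_i\le\tfrac12(1+\bar f_k)\quad(i\in L_k),\qquad t_i^f=1\iff V_i\le\tfrac12(1+f(X_i)).
$$
Finally, draw $\omega$ from its conditional law given $s^*$. Then $(\omega,s^*)$ has its original law and is independent of $X$, and $(X,t^f)$ has its original law.

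In each block, the sets on which $s^*$ and $t'$ equal $1$ are nested. The law of large numbers and Lemma A.1(a) give
$$
d(s^*,t')=\frac1{2n}\sum_k\Big|\sum_{i\in L_k}(s_i^*-t_i')\Big|\le\frac{a^2}2+o_{\mathbb P}(1),\qquad d(t',t^f)\le\frac{a^2}2+o_{\mathbb P}(1).
$$
Thus, with probability tending to one, $t^f\in\mathcal S_n$ and $d(s^*,t^f)\le2a^2$. On this event,
$$
H^\tau(s^*)\le\max_{\mathcal S_n}H^\tau+\max_{d(s,s')\le2a^2}|H^\tau(s)-H^\tau(s')| .
$$
Take expectations given $X$. The complement of the event contributes $o_{\mathbb P}(1)$, because $\max_s|H^\tau(s)|$ has bounded second moments. Lemma A.4(b) gives
$$
c_n\le\mathbb E_\omega\max_{\mathcal S_n}H^\tau+13a+o_{\mathbb P}(1). \tag{A.6}
$$
Passing back to $H_n$ on both sides costs $6a+o(1)$. $\square$

### A.4 Proofs of the results in Section 3

**Proof of Theorem 3.1.** By (A.1) we have to show that
$$
\max_sJ_n(s)=\sup_{f\in\mathcal E}F_n(f)+o_{\mathbb P}(1),\qquad F_n(f)=2\,\mathbb G_n|Wf|+\gamma_n(f).
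$$

*Lower bound for a fixed $f\in\mathcal E$.* Let $\eta>0$ and
$$
\mathcal S_n=\{s:\sqrt n(q_n(s)-q^*)\ge2\mathbb G_n|Wf|-\eta\}.
$$
By Lemma A.5, this set contains $t^f$ with probability tending to one. On the negligible event where it is empty, replace it by the whole cube. Lemma A.4(c) and Lemma A.6 give $\max_{\mathcal S_n}R_n\ge\gamma_n(f)-\eta-o_{\mathbb P}(1)$. Since $\eta$ is arbitrary,
$$
\max_sJ_n(s)\ge F_n(f)-o_{\mathbb P}(1). \tag{A.7}
$$

*Reduction to finitely many extremal points.* Fix $\eta>0$. By Proposition A.3 and Lemma A.1(b), there is $\delta\le\eta$ such that, for large $n$, the following two statements hold on an event $\Omega_n$ of probability at least $1-\eta$:

1. $\sqrt n(q_n(s)-q^*)\le2\mathbb G_n|Wf|+\eta$ whenever $\|W\nu_s-Wf\|\le\delta$.
2. $\big|\mathbb G_n|Wf|-\mathbb G_n|Wg|\big|\le\eta$ whenever $\|Wf-Wg\|\le\delta$.

By Lemma A.5, we may apply Lemma A.6 with $\mathcal S_n=S_n(f,n^{-1/3})$. So every $f\in\mathcal E$ has a radius $\rho(f)>0$ with
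$$
\Gamma_n(S_n(f,\rho(f)))\le\gamma_n(f)+\eta+o(1). \tag{A.8}
$$
Decrease $\rho(f)$ so that $g\in\mathcal F$ and $\|g-f\|_*\le\rho(f)$ imply $\|Wg-Wf\|\le\delta/2$. Cover $\mathcal E$ by finitely many open balls with centres $f_l\in\mathcal E$ and radii $\rho(f_l)/2$. Put $M_n=\max_lF_n(f_l)$.

For large $n$ and every $f$ in the $l$-th ball, we have $S_n(f,n^{-1/3})\subset S_n(f_l,\rho(f_l))$. Thus, uniformly in such $f$,
$$
\gamma_n(f)\le\gamma_n(f_l)+\eta+o(1). \tag{A.9}
$$
Together with statement 2, this shows that on $\Omega_n$
$$
M_n\le\sup_{\mathcal E}F_n\le M_n+3\eta+o(1). \tag{A.10}
$$

*Upper bound.* Let $\hat s$ maximize $J_n$. By (A.5), Lemma A.4(c) and the fact that $S_n(f,1/n)$ is non-empty, $q(\hat s)\to q^*$ in probability. By compactness, the distance of $\hat s$ from $\mathcal E$ tends to zero in probability. So, with probability tending to one, there is an index $l$ with
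$$
\hat s\in S_n(f_l,\rho(f_l))\qquad\text{and}\qquad\|W\nu_{\hat s}-Wf_l\|\le\delta,
$$
where the second relation uses (A.5) again. Statement 1, Lemma A.4(c) and (A.8) now give $\max_sJ_n(s)\le M_n+2\eta+o_{\mathbb P}(1)$ on $\Omega_n$.

On the other hand, (A.7) applied to the finitely many centres gives $\max_sJ_n(s)\ge M_n-o_{\mathbb P}(1)$. Combine these bounds with (A.10) and let $\eta\to0$. $\square$

**Proof of Theorem 3.2.** (a) Construct the finite covers above for $\eta=1,\frac12,\frac13,\dots$. Pass to a subsequence along which $\gamma_n$ converges at all of the countably many centres. For each cover,
$$
\max_l\{Z_n(f_l)+\gamma_n(f_l)\}\xrightarrow{\ \mathcal D\ }\max_l\{Z(f_l)+\gamma(f_l)\}.
$$
By (A.10), the left-hand side approximates the supremum in Theorem 3.1 as $\eta\to0$. By (A.9), the right-hand side differs from the supremum in (3.1) by at most
$$
\eta+\sup\{|Z(f)-Z(g)|:\|Wf-Wg\|\le\eta\},
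$$
which tends to zero in probability. This proves (3.1). If $\gamma_n$ converges pointwise on $\mathcal E$, no subsequence is needed.

(b) Let $G=\{|f|=1\}$. By symmetry, $\sigma=0$ almost everywhere outside $G\times G$. For $s\in S_n(f,n^{-1/3})$, the integral $\int_G|s-f|=\int_Gf(f-s)$ tends to zero uniformly, by weak continuity. Hence, for $s$ and $s'$ in this set,
$$
\operatorname{Var}\big(H_n(s)-H_n(s')\big)\le\frac Cn\int_G|s-s'|=o(1/n)
$$
uniformly. Fix $s'$ and apply (A.2) to obtain $\gamma_n(f)\to0$.

(c) We adapt the argument of Guerra and Toninelli (2002), using the notation of the proof of Lemma A.6. By (A.6) and the inclusion $S_n(f,n^{-1/3})\subset U_n$, we have $|c_n-\gamma_n(f)|\le16a+o(1)$. As $a$ is arbitrary, it suffices to show that $c_n$ converges.

Let $n$ be a multiple of $m$ and put $O_k=n^{-1}\sum_{i\in L_k}s_is_i'$. Then
$$
\operatorname{Var}\big(nH^\tau(s)-nH^\tau(s')\big)=4n\sum_{k,l}\bar\sigma_{kl}^2\,(m^{-2}-O_kO_l).
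$$
The matrix $(\bar\sigma_{kl}^2)$ is positive semidefinite, so the sum is a concave function of the vector $O$.

Let $n=n_1+n_2$, where $n_1$ and $n_2$ are large multiples of $m$. Blockwise concatenation maps $U_{n_1}\times U_{n_2}$ into $U_n$, and $O$ is the weighted mean of the vectors of the two subsystems. By concavity, the increments of the large system dominate those of the sum of two independent subsystems. The Sudakov–Fernique inequality gives $nc_n\ge n_1c_{n_1}+n_2c_{n_2}$. By Fekete's lemma, $c_n$ converges along the multiples of $m$.

For general $n$, one passes between $U_n$ and $U_{m\lfloor n/m\rfloor}$ by deleting or adding fewer than $m$ spins and flipping $O(m)$ others. By Lemma A.4(a) and (b), this changes the expected maximum by $o(1)$.

(d) By Theorem 3.1,
$$
\sqrt n(\hat T_n-\mathbb E\hat T_n)=2\,\mathbb G_n\psi+b_n+o_{\mathbb P}(1)
$$
for some constants $b_n$. Resampling one vertex changes $\hat T_n$ by $O(1/n)$, and resampling one edge changes it by $O(1/n^2)$. By the Efron–Stein inequality, the left-hand side is bounded in $L^2$. Hence $b_n$ is bounded, and uniform integrability shows that each of its limit points is zero. $\square$

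### A.5 Proof of the result in Section 4

**Proof of Theorem 4.1.** The law of $T_n^*$ does not depend on the labelling, so we keep the vertices sorted.

*Step 1: the thresholded matrix.* Let $\mathbf W=(W(X_i,X_j))_{i,j}$. The standard bound for matrices with independent bounded entries gives $\|A-\mathbf W\|_{\rm op}=O_{\mathbb P}(\sqrt n)$. Write $\hat A=\Pi A$, where $\Pi$ is a spectral projection of $A$. Its rank is at most $\|A\|_F^2/n^{3/2}\le\sqrt n$. Therefore
$$
\|\Pi(A-\mathbf W)\|_F=O_{\mathbb P}(n^{3/4}),\qquad\|(I-\Pi)\mathbf W\|_{\rm op}=O_{\mathbb P}(n^{3/4}).
$$
For every $a>0$, approximation of $W$ by a step kernel shows that $\mathbf W$ is within Frobenius distance $an$ of a matrix of bounded rank, with probability tending to one. Hence $\|(I-\Pi)\mathbf W\|_F\le an+o_{\mathbb P}(n)$. It follows that $\|\hat A-\mathbf W\|_F=o_{\mathbb P}(n)$. By Lemma A.1(a), the step kernel $K_n$ with values $\hat A_{ij}$ satisfies $\kappa_n=\|K_n-W\|=o_{\mathbb P}(1)$.

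*Step 2: the multiplier process.* Realize the $\zeta_i$ as normalized increments of an independent Brownian motion $B$, and put $B^\circ(x)=B(x)-xB(1)$. Then
$$
T_n^*=\max_{s\in\hat{\mathcal E}_n}2\int(K_n1+|K_ns|)\,dB^\circ,
$$
and we may take $Z(f)=2\int\psi_f\,dB^\circ$. Let $h_j$ be a minimal $\delta$-net of $W\mathcal F$, and let $\mathcal F_j=\{f:\|Wf-h_j\|\le\delta\}$. The Sudakov–Fernique inequality gives
$$
\mathbb E_B\sup_{f\in\mathcal F_j}\pm\int(|K_nf|-|h_j|)\,dB\le\mathbb E_B\sup_{f\in\mathcal F_j}\int(K_nf-h_j)\,dB\le\kappa_n+\mathbb E\Lambda_\delta(Y).
$$
The variances are at most $(\delta+\kappa_n)^2$. The same bounds hold with $W$ in place of $K_n$. By (A.2),
$$
\mathbb E_B\sup_{f\in\mathcal F}\Big|\int(|K_nf|-|Wf|)\,dB\Big|\le2\Big\{\kappa_n+\mathbb E\Lambda_\delta(Y)+(\delta+\kappa_n)\sqrt{2\log2N(\delta)}\Big\}.
$$
By Lemma A.1(c), the left-hand side is $o_{\mathbb P}(1)$. The terms involving $K_n1-W1$ and $B(1)$ are $O_{\mathbb P}(\kappa_n)$. Thus $T_n^*=\max_{s\in\hat{\mathcal E}_n}Z(s)+o_{\mathbb P}(1)$.

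*Step 3: the estimated extremal set.* By (A.1), (A.5) and Theorem 3.1, $q(s)\to q^*$ in probability, uniformly in $s\in\hat{\mathcal E}_n$. So the largest distance from a point of $\hat{\mathcal E}_n$ to $\mathcal E$ tends to zero in probability.

Conversely, fix $f\in\mathcal E$. By Lemmas A.4 and A.5, both $\hat Q_n(t^f)$ and $\hat T_n$ equal $T+O_{\mathbb P}(n^{-1/2})$. Hence $t^f\in\hat{\mathcal E}_n$ with probability tending to one, and $\|t^f-f\|_*\to0$ in probability. Since $\mathcal E$ is compact, $\hat{\mathcal E}_n$ converges to $\mathcal E$ in Hausdorff distance in probability.

The process $Z$ has continuous paths on the compact set $\mathcal F$, so $T_n^*=Z_{\mathcal E}+o_{\mathbb P}(1)$. As $Z_{\mathcal E}$ is independent of the data, the first assertion follows.

*Step 4: level and power.* Under the stated assumption, $z^*_{n,\alpha}$ converges in probability to the $\alpha$-quantile of $Z_{\mathcal E}$. Since $\gamma_n\ge0$, Theorem 3.1 gives
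$$
\sqrt n(\hat T_n-T)\ge\max_{\mathcal E}Z_n+o_{\mathbb P}(1),
$$
and the right-hand side converges in distribution to $Z_{\mathcal E}$. This proves the bound for $T=\Delta$. If $\gamma_n\to0$ on $\mathcal E$, the limit $\alpha$ follows from Theorem 3.2(a). If $T\ne\Delta$, then $\sqrt n(\hat T_n-\Delta)$ diverges in probability with the sign of $T-\Delta$, which gives the remaining statements. $\square$
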